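\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Ach}{\mathrm{A}_1}
\newcommand{\sfT}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{GV invariants beyond flops via Kac--Moody restricted roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

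\begin{abstract}
Nabijou and Wemyss proved that the Gopakumar--Vafa (GV) invariants of a smooth threefold flopping contraction are non-zero exactly on the restricted roots of an ADE diagram. We drop the hypothesis that the curve contracts, and assume only that it is isolated, which is what is needed to define the invariants. When the curve lies on a numerically trivial Du Val surface, we prove that the invariants are non-zero exactly on the restricted roots of a Kac--Moody algebra. For an irreducible curve no surface is needed: either the curve contracts, or its invariants are positive in every degree. In particular it contracts if and only if $n_7=0$. As an application we obtain a converse to the theorem of Nabijou--Wemyss, for any number of curves: if only finitely many GV invariants are non-zero, then the curve is the fibre of a flopping contraction.
\end{abstract}

\maketitle

\section{Introduction}

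\noindent Every isolated configuration of rational curves in a Calabi--Yau $3$-fold makes a well-defined contribution to genus zero curve counting. When the configuration can be contracted, Dynkin combinatorics governs this contribution. However, isolated curves need not contract. This paper determines which classes contribute in the absence of a contraction, and shows that the answer detects whether a contraction exists.

\subsection{Gopakumar--Vafa: isolated curves}
Let $X$ be a smooth complex $3$-fold, and let $C=\bigcup C_i\subset X$ be a compact connected reduced curve. Assume that every $C_i$ is rational, possibly singular, with $K_X\cdot C_i=0$. We call $C$ \emph{isolated} if, for every $d$, some neighbourhood of $C$ contains no other rational curve of degree at most $d$. Each effective class $\beta\in\Ach(C)=\bigoplus\Z C_i$ then has a genus zero Gromov--Witten invariant $N_\beta$, and the GV invariants $n_\beta$ are defined by
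\begin{equation}\label{eq:mcf}
N_\beta=\sum_{k\mid\beta}\frac{n_{\beta/k}}{k^3}.
\end{equation}
They are non-negative integers, which count curves on a perturbation of $X$ (Corollary~\ref{cor:positive}).

If $C$ is the fibre of a flopping contraction, the main theorem of Nabijou--Wemyss \cite{NW} asserts that $n_\beta\neq0$ if and only if $\beta$ is a restricted root of an ADE diagram. The irreducible case is due to Bryan--Katz--Leung \cite{BKL}. Van Garderen \cite{vG} has since extended the vanishing statement to non-isolated cDV singularities, Zhang \cite{Zh} has constrained the values in type $A$, and Brown--Wemyss \cite{BW} and Karmazyn--Pan \cite{KP} have determined the values for irreducible flops.

All of this work starts from a contraction. But singular curves and cycles of curves never contract, and Clemens \cite{Cl} and Jim\'enez \cite{Ji} found smooth isolated curves which do not. Beyond the contractible case, the invariants have been computed for special curves, such as a super-rigid curve with one node \cite{BKL}.

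\subsection{Root theory: infinite type}
An \emph{elephant} for $C$ is a germ of a surface $C\subset Y\subset X$ with at worst Du Val singularities, such that $Y\cdot C_i=0$ for all $i$, and such that the strict transforms of the $C_i$ on the minimal resolution $\widetilde Y$ are smooth. The last condition is automatic if the $C_i$ are smooth. Every flopping contraction has an elephant \cite[(1.14)]{Reid}.

The preimage of $C$ in $\widetilde Y$ is a union of $(-2)$-curves. Their dual graph $\Delta$ need not be Dynkin, and may have multiple edges. It defines a symmetric Kac--Moody algebra. Let $\cI\subset\Delta$ index the curves contracted in $Y$. A \emph{restricted positive root} is a non-zero class in $\Ach(C)$ obtained from a positive root, real or imaginary, by deleting the entries in $\cI$. The following is our first main result.

\begin{thm}[\ref{thm:KM}]\label{intro:KM}
Suppose that $C$ is isolated and has an elephant. Then $n_\beta\neq0$ if and only if $\beta$ is a restricted positive root of $(\Delta,\cI)$.
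\end{thm}

When $\Delta$ is ADE this is the theorem of \cite{NW}.

\begin{example}
Let $Y$ be a K3 surface with Du Val singularities, and $X$ the total space of a very general one-parameter deformation. Then Theorem~\ref{intro:KM} applies to any connected union of smooth rational curves on $Y$. If $Y$ is smooth and $C=C_1\cup C_2$ with $C_1\cdot C_2=m$, then an effective class $aC_1+bC_2$ has non-zero invariant if and only if $a^2-mab+b^2\leq1$.
\end{example}

\subsection{Irreducible curves}
For a single curve the answer needs no elephant, and no hypothesis on the singularities or on the normal bundle. Write $n_d=n_{dC}$.

\begin{thm}[\ref{thm:irreducible}]\label{intro:irr}
Suppose that $C$ is isolated and irreducible. Then exactly one of the following holds.
\begin{enumerate}
\item $C$ is the fibre of a flopping contraction, of length $\ell\leq6$, and $n_d\neq0$ if and only if $d\leq\ell$.
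\item $C$ is not contractible, and $n_d>0$ for every $d\geq1$.
\end{enumerate}
In particular, $C$ is contractible if and only if $n_7=0$.
\end{thm}

The new content is (2). The number $7$ is optimal, since flops of length six exist.

\subsection{Applications}
Combining Theorem~\ref{intro:irr} with iterated flops shows that the ADE root systems of \cite{NW} account for every curve with finitely many non-zero invariants.

\begin{thm}[\ref{thm:finite}]
An isolated curve $C$, with any number of components, is contractible if and only if $n_\beta=0$ for all but finitely many $\beta$.
\end{thm}

One case remains open. For every isolated $C$ we prove that $n_\beta\neq0$ implies the existence of a stable sheaf of class $\beta$ and Euler characteristic one (Lemma~\ref{lem:necessary}). Our results give the converse when $C$ has an elephant or is irreducible. We do not know it for reducible curves without an elephant.

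The proofs borrow several ideas. Transversality by regluing a neighbourhood of a curve is due to Pardon \cite{Pa}. Unwinding a node on a covering space is used in \cite{BKL}, and its version for sheaves in \cite{To}. Studying contractibility through successive thickenings goes back to \cite{Reid,CKM,Ji,Ka}.

\subsection*{Conventions}
We work with complex analytic germs along compact curves, and shrink neighbourhoods freely. In particular $\mathrm H_2(X,\Z)=\Ach(C)$. A \emph{deformation} is a holomorphic submersion to a ball with the given central fibre. A curve is \emph{contractible} if it is the exceptional locus of a proper bimeromorphic morphism which maps it to a point. We use Grauert's criterion \cite{Gr} in the following form: $C$ is contractible if there is an ideal cosupported on $C$ whose blowup has exceptional divisor $E$ with $\cO_E(-E)$ ample. The same conclusion holds for any modification, isomorphic away from $C$, on which the preimage of $C$ supports such an effective Cartier divisor $E$.

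\section{Deformations and perturbations}

\noindent Without a contraction there is no classifying map to perturb. This section perturbs the gluing of $X$ instead, and reduces non-vanishing to a question about abstract curves.

\subsection{Local invariants}\label{sec:local}
Measure degrees by a class in $\mathrm H^2(X,\Z)$ which is positive on every $C_i$, and use the induced class on deformations and covers. Say that $C$ is \emph{$d$-isolated} if some neighbourhood contains no other rational curve of degree at most $d$. Since $C$ has a K\"ahler neighbourhood, the invariants $N_\beta$ and $n_\beta$ are then defined in degrees at most $d$; see \cite{LT} and \cite[\S2.1]{BKL}. They depend only on the germ of $X$ along the support of $\beta$. Throughout this section $C$ is $d$-isolated, and every assertion about $n_\beta$ is made for classes of degree at most $d$. We use four standard properties.

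\begin{enumerate}
\item[(G1)] A $(-1,-1)$-curve has $n_1=1$ and $n_k=0$ for $k>1$. This is the Aspinwall--Morrison formula.
\item[(G2)] $n_{C_i}>0$. Indeed the moduli space has a single point, the normalisation map, and $n_{C_i}$ is its multiplicity.
\item[(G3)] For an \'etale cover $\widetilde X\to X$ of degree $m$, we have $m\,n_\beta(C)=\sum_{\gamma\mapsto\beta}n_\gamma(\widetilde C)$. Indeed every genus zero stable map has exactly $m$ lifts.
\item[(G4)] Let $X_b$ be a nearby fibre of a deformation, and $D_b$ the union of its rational curves of degree at most $d$. Then $n_\beta(C)=\sum_{\gamma\mapsto\beta}n_\gamma(D_b)$.
\end{enumerate}

Property (G4) is deformation invariance. It applies because, by Gromov compactness, the curves in question converge to $C$ as $b\to0$. There are finitely many of them, so $D_b$ is a $d$-isolated curve, possibly disconnected. Otherwise they would sweep out a compact subvariety of dimension at least two, and this would meet a polydisc transverse to some $C_i$ in a compact set of positive dimension.

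\subsection{Perturbations via regluing}
We need the following form of generic transversality (compare \cite{Pa}), for surfaces as well as $3$-folds.

\begin{lemma}\label{lem:generic}
Let $M$ be a manifold of dimension $n\in\{2,3\}$, viewed as a germ along a compact curve $D$ on whose components $K_M$ has degree zero. For $r\geq1$, any deformation of $M$ over $B$ extends to a deformation over a ball $B'\subset B\times\C^r$ with the following properties over $B'\setminus B$, for all $k\geq 1$.
\begin{enumerate}
\item The $k$-tuples of distinct rational curves in a fibre form a manifold of dimension $\dim B'+k(n-3)$.
\item Those tuples whose union is singular (if $n=3$), or has a singularity other than a node (if $n=2$), are covered by countably many manifolds of smaller dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Around four general points of each component of $D$, choose disjoint polydiscs $P=\{|z|<2,\ |w|<1\}$ on which the deformation is trivialised, with $w\in\C^{n-1}$ and $D\cap P=\{w=0\}$. Work in a neighbourhood $U$ of $D$ with $U\cap P\subset\{|w|<\frac12\}$. Let $V$ be the Banach space whose elements consist of one series
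\[
v=\sum_{j\in\Z,\ m\in\mathbb N^{n-1}}v_{j,m}z^jw^m,\qquad v_{j,m}\in\C^n,\qquad \sum|v_{j,m}|\,3^{|j|+|m|}<\infty
\]
for each polydisc. For small $v$, cut along $|z|=1$ and reglue by $\mathrm{id}+v$. Equivalently, on the collar $1\leq|z|\leq\frac32$ pull back the complex structure by $\mathrm{id}+\rho(|z|)v$, where $\rho$ is a cutoff function equal to one near $1$ and to zero near $\frac32$. This gives a smooth family of tame complex structures $J_{b,v}$ on the fixed manifold $U$.

Let $u\colon\Sigma\to(U,J_{b,v})$ be holomorphic and generically injective, where $\Sigma$ is a disjoint union of $k$ copies of $\PP^1$. Let $A$ be an effective divisor on $\Sigma$, supported at no more than three points. A variation $\dot v$ has Kodaira--Spencer cocycle $(1+dv)^{-1}\dot v$ along $|z|=1$. We claim that the variations on those polydiscs which miss $u(A)$ surject onto $\mathrm H^1(u^*T(-A))$.

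If not, some non-zero $\eta\in\mathrm H^0(u^*T^*\otimes K_\Sigma(A))$ annihilates them. Choose a component of $\Sigma$ on which $\eta\neq0$. Its class is non-zero, so it has positive degree over some component of $D$, and thus crosses a polydisc $P$ which misses $u(A)$. There $z\circ u$ is a finite cover of $\{|z|\leq1\}$. If $\eta_1,\dots,\eta_n$ are the entries of $\eta\circ(1+dv)^{-1}$, then
\[
\oint_{|z|=1}z^j\,\mathrm{Tr}_{z\circ u}(w^m\eta_i)=0\qquad\text{for all }i,j,m.
\]
Hence all these traces vanish. The monomials $w^m$ separate the sheets, so every $\eta_i$ vanishes on every sheet. This contradiction proves the claim.

As in \cite[Chapter 3]{MS}, the claim implies that the space of triples $(b,v,u)$ is a Banach manifold, on which evaluation of $1$-jets at up to three distinct points is a submersion. So critical points and double points (for $n=3$), or critical points, triple points and tangencies (for $n=2$), occur in their expected codimension, which is at least one. Pull back along $(b,s,v_1,\dots,v_r)\mapsto(b,\sum s_jv_j)$, which is a submersion where $s\neq0$, and choose $(v_1,\dots,v_r)\in V^r$ by the Sard--Smale theorem. Each rational curve has index $n-3$, so the result follows.
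\end{proof}

\begin{cor}\label{cor:positive}
There is a one-parameter deformation of $X$ such that, for $s$ outside a countable set, the rational curves on $X_s$ are disjoint $(-1,-1)$-curves. For such $s$ close to $0$, exactly $n_\beta$ of them have class $\beta$. In particular $n_\beta\in\Z_{\geq0}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:generic} with $B$ a point and $r=1$. Discard the images of the loci in (2), and the critical values of the projections from the manifolds in (1). On the remaining fibres the curves are smooth and disjoint, and their normal bundles have degree $-2$ and no $\mathrm H^1$. Now use (G1) and (G4).
\end{proof}

Thus every term in (G3) and (G4) is non-negative. \emph{To prove that $n_\beta>0$, it therefore suffices to prove positivity for one class above $\beta$, on a finite \'etale cover or on a small deformation.}

\subsection{Abstract degenerations}
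A \emph{generic embedding} is a finite morphism $f\colon Z_0\to X$ from a compact curve, possibly non-reduced, which has image in $C$ and is a closed immersion over the complement of a finite set.

\begin{lemma}\label{lem:realise}
Let $\cZ\to\Disc$ be a proper flat family of curves, and $f\colon Z_0\to X$ a generic embedding. Then $f$ extends to a morphism $\cZ\to\cX$ to some one-parameter deformation of $X$, such that $f_s\colon Z_s\to X_s$ is a closed immersion over the complement of a finite set for all small $s$.
\end{lemma}

\begin{proof}
Let $V_1$ be a union of small polydiscs, one around a general point of each $C_i$. Let $V_0$ be a Stein neighbourhood of the complement in $C$ of smaller closed discs. This exists by \cite{Siu}, and likewise each $f^{-1}(V_k)$ has a Stein neighbourhood in $\cZ$. Since $V_k$ is a holomorphic retract of an open subset of affine space, $f$ extends to a map $F_k$ from a neighbourhood of $f^{-1}(V_k)$ in $\cZ$ to $V_k$.

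Over the annuli where $V_0$ and $V_1$ overlap, $(F_0,s)$ is a closed immersion after shrinking. The difference $F_1-F_0$, taken in the polydisc co-ordinates, is divisible by $s$. So it equals $s\,v(F_0,s)$ for a holomorphic map $v$ to $\C^3$. Glue $V_0\times\Disc$ to $V_1\times\Disc$ by $\mathrm{id}+sv$. Then $F_0$ and $F_1$ glue as well. Every component of $Z_s$ crosses the polydiscs, over which $f_s$ is a closed immersion.
\end{proof}

An \emph{$e$-gon} is a cycle of $e$ smooth rational curves if $e\geq2$, and a nodal cubic if $e=1$.

\begin{prop}\label{prop:abstract}
In the setting of Lemma~\ref{lem:realise}, put $\beta=f_*[Z_0]$. Suppose that one of the following hypotheses holds for a sequence $s\to0$.
\begin{enumerate}
\item $Z_s$ is integral and rational. Then $n_\beta>0$.
\item $Z_s$ is an $e$-gon, $C$ is irreducible and $\beta=eC$. Then $n_{kC}>0$ for all $k\geq1$.
\item $Z_s$ is integral, rational and singular. Then $n_{k\beta}>0$ for all $k\geq1$.
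\end{enumerate}
\end{prop}

\begin{proof}
Put $D=f_s(Z_s)\subset X_s$. Part (1) follows from (G2) applied to $D$.

(2) Each side of $Z_s$ has class $C$. Topologically $D$ is obtained from $Z_s$ by identifying finitely many points, so $\mathrm H^1(D,\Z)\to\mathrm H^1(Z_s,\Z)$ is onto. Hence a neighbourhood of $D$ has a cyclic cover of degree $k+1$ over which $Z_s$ pulls back to a $(k+1)e$-gon. This contains a chain of $k$ sides, generically embedded in the cover. A chain is a flat limit of smooth rational curves, so by (1) its class has positive invariant. This class lies above $kC$.

(3) The curve $D$ is singular, since $Z_s\to D$ is finite and birational. Its normalisation either identifies two points or has a critical point, so it factors through a nodal or a cuspidal cubic. Either is a flat limit of nodal cubics, so (2) applies to $D$.
\end{proof}

\section{Curve counting and root theory}

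\noindent This section proves Theorem~\ref{intro:KM}. Stable sheaves link curves to roots in both directions.

\subsection{Stable cycles}
Call a compactly supported one-dimensional sheaf $F$ \emph{stable} if $\chi(F)=1$ and $\chi(F')\leq0$ for every proper subsheaf $F'$. For sheaves with $\chi=1$ this is Simpson semistability, for any polarisation. Call an effective cycle \emph{stable} if it is the cycle of a stable sheaf. The \emph{height} of a cycle is the sum of its multiplicities. The following are standard.

\begin{enumerate}
\item[(S1)] A non-zero map between stable sheaves is surjective. So stable sheaves are simple, and have connected support.
\item[(S2)] In a projective family of curves, a limit of stable cycles is stable, since the relative moduli space is proper \cite{Si}.
\item[(S3)] Pushforward along a finite Galois \'etale cover preserves stability.
\end{enumerate}

\begin{lemma}\label{lem:necessary}
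If $C$ is isolated and $n_\beta\neq0$, then $\beta$ is stable.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:positive}, $\beta$ is the limit of a family of smooth rational curves $R$. Since $\cO_R$ is stable, (S2) applies.
\end{proof}

In the next two subsections $S$ is a smooth surface, viewed as a germ along a curve with rational components $D_i$ such that $K_S\cdot D_i=0$.

\subsection{Roots}
Suppose that all $D_i$ are smooth. Then $(-D_i\cdot D_j)$ is a generalised Cartan matrix, with simple roots $D_i$ and reflections $Z\mapsto Z+(Z\cdot D_i)D_i$. We use three facts from \cite[Chapter 5]{Kac}. First, every root has $Z^2\geq-2$. Second, an effective $Z$ with connected support and $Z\cdot D_i\geq0$ for all $i$ is a root. Third, by passing to the bottom of a root string, every non-simple positive root can be written
\begin{equation}\label{eq:string}
Z=Z'+kD_i,\qquad Z'\text{ a positive root},\quad 1\leq k\leq Z'\cdot D_i.
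\end{equation}

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item Let $D_i$ be smooth, and let $Z$ be a stable cycle which is not a multiple of $D_i$. Then $Z+kD_i$ is stable for every $k$ between $0$ and $Z\cdot D_i$. Here the other components may be singular.
\item If all $D_i$ are smooth, the stable cycles are exactly the positive roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be stable with cycle $Z$, and put $G=\cO_{D_i}(-1)$. Non-zero quotients of $F$ have $\chi\geq1$, so $\Hom(F,G)=0$. Riemann--Roch and Serre duality then give
\[
\dim\Ext^1(F,G)-\dim\Hom(G,F)=Z\cdot D_i.
\]
If $Z\cdot D_i>0$, take a non-split extension $0\to G\to F'\to F\to0$. A subsheaf of $F'$ with $\chi\geq1$ surjects onto $F$ and meets $G$ in $0$ or $G$, so it equals $F'$. Hence $F'$ is stable. The dimension of $\Ext^1(-,G)$ has dropped by at most one, so this can be done $Z\cdot D_i$ times.

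If $Z\cdot D_i<0$, take a non-zero map $G\to F$. It is injective since $F$ is pure, and its cokernel is stable since $\chi(G)=0$. The dimension of $\Hom(G,-)$ has dropped by at most one, so this can be done $|Z\cdot D_i|$ times.

(2) Positive roots are stable by \eqref{eq:string}, (1) and induction. Conversely let $Z$ be the cycle of a stable sheaf $F$. If $Z=aD_i$, then $2a^2=\chi(F,F)\leq2$ by (S1), so $a=1$. If $Z\cdot D_i\geq0$ for all $i$, then $Z$ is a root. In the remaining case, (1) shows that a reflection of $Z$ is stable of smaller height, and we conclude by induction.
\end{proof}

\subsection{Surface deformations}
Let $Z$ be an effective cycle on $S$ with connected support. Given a deformation of $S$ over $B$, let $\cD(Z)$ be the germ at $(0,Z)$ of the set of pairs $(b,Z_b)$, where $Z_b$ is the image cycle of a genus zero stable map to $S_b$. This is analytic by the proper mapping theorem. It is finite over $B$, since a rational curve which moves on a surface has negative canonical degree. It plays the role of a component of the discriminant locus in \cite{NW}.

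\begin{definition}
The cycle $Z$ is \emph{persistent} if $\dim\cD(Z)\geq\dim B-1$ for every deformation of $S$.
\end{definition}

It is enough to check this after enlarging $B$ to $B'$ as in Lemma~\ref{lem:generic}, since $B$ is cut out of $B'$ by $r$ equations. Over $B'$, that lemma gives the following for $k<r$.
\begin{itemize}
\item[$(\dagger)$] If $T\subset\cD(Z)$ is irreducible and $\dim T\geq\dim B'-k$, then a general cycle in $T$ has at most $k$ components. If it has exactly $k$, its support is nodal.
\end{itemize}
Here general means outside a set of measure zero, and nodal curves may be smooth.

\begin{prop}\label{prop:persistent}
Every stable cycle $Z$ with nodal support is persistent.
\end{prop}

\begin{proof}
We induct on the height, over all surfaces $S$ at once.

\emph{Step 1: reduction to a tree.} Suppose that the support of $Z$ has a non-separating node. This gives a subgroup $\C^*\subset\operatorname{Pic}^0(Z)$, which acts on the projective moduli space of stable sheaves with cycle $Z$. By Borel's theorem there is a fixed point $F$. In particular $F\otimes L\cong F$ for the element $L$ of order two. Since $F$ is simple, it is the pushforward of a sheaf on the connected double cover defined by $L$, and that sheaf is stable.

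Its cycle $\widetilde Z$ has the same height as $Z$. The cover has no section, so $\widetilde Z$ has either more components than $Z$, or the same number of components and fewer nodes. Deformations lift to the cover, and pushforward maps $\cD(\widetilde Z)$ to $\cD(Z)$ over $B$. So it suffices to treat $\widetilde Z$. After finitely many repetitions, the support is a tree of smooth curves, and so $Z$ is a root by Lemma~\ref{lem:roots}.

\emph{Step 2: at most two components.} Now $Z$ is a root of $A_1$ or $A_2$, so it is reduced. Its inclusion is a stable map, which is isolated in the central fibre of the relative moduli space. That space has virtual dimension $\dim B-1$, so $Z$ is persistent.

\emph{Step 3: at least three components.} Write $Z=Z'+kD_i$ as in \eqref{eq:string}, and work over $B'$ with $r=3$. By induction $\cD(Z')$ has a component $\cD'$ of dimension at least $\dim B'-1$. By $(\dagger)$ its general cycle is $aR$, with $R$ irreducible and nodal.

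This cycle is stable. Indeed, if $R$ is smooth then $-2a^2=(Z')^2\geq-2$, so $a=1$. If $R$ is singular, then a suitable cyclic cover contains a chain of $a$ smooth rational curves above $R$, and we apply (S3) to its structure sheaf. By (S2), every cycle in $\cD'$ is therefore stable.

The $(-2)$-curve $D_i$ deforms over the zero locus of one function on $B'$. So it deforms along an irreducible germ $T\subset\cD'$ of dimension at least $\dim B'-2$. Along $T$, the cycle
\[
Z_b=Z'_b+kD_{i,b}
\]
belongs to $\cD(Z)$, and is stable by Lemma~\ref{lem:roots}(1). It is not a multiple of $D_{i,b}$. So by $(\dagger)$, the general such cycle has nodal support with exactly two components. It specialises to $Z$, which has at least three, and so its height is smaller than that of $Z$. By induction it is persistent. Thus $\cD(Z)$ has dimension at least $\dim B'-1$ at points arbitrarily close to $Z$, and hence at $Z$.
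\end{proof}

\begin{cor}\label{cor:rootcurve}
Suppose that all $D_i$ are smooth, and that $Z$ is a positive root. Then on some one-parameter deformation of $S$, the cycle $Z$ is a limit of cycles $aR_s$, where $R_s$ is an irreducible rational curve, and either $a=1$ or $R_s$ is singular.
\end{cor}

\begin{proof}
Let $Z$ have $k$ components. Enlarge any given deformation using $r=k+1$. All $k$ components deform over a locus of codimension at most $k$. By $(\dagger)$ their union is nodal at a general point of this locus, and the intersection matrix is unchanged. So by Lemma~\ref{lem:roots} and Proposition~\ref{prop:persistent}, $Z$ is a limit of persistent cycles. It follows that $Z$ is persistent.

Now take $B$ to be a point and $r=2$. By $(\dagger)$, the general cycle on some arc in $\cD(Z)$ is $aR_s$ with $R_s$ irreducible. If $R_s$ is smooth, then $Z^2\geq-2$ forces $a=1$.
\end{proof}

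\subsection{Elephants}
Let $Y$ be an elephant for $C$, with minimal resolution $\pi\colon\widetilde Y\to Y$. By adjunction, $K_{\widetilde Y}$ has degree zero on each component of $\pi^{-1}(C)$. The restricted positive roots are the non-zero cycles $\pi_*Z$, where $Z$ is a positive root on $\widetilde Y$.

\begin{thm}\label{thm:KM}
Suppose that $C$ is isolated and has an elephant. Then $n_\beta\neq0$ if and only if $\beta$ is a restricted positive root.
\end{thm}

\begin{proof}
($\Rightarrow$) By Lemma~\ref{lem:necessary} there is a stable sheaf $F$ of class $\beta$ supported on $C$. Since $Y\cdot C_i=0$, the sheaf $F(-Y)$ is also stable. The natural map $F(-Y)\to F$ is not surjective, by Nakayama's lemma, so it vanishes by (S1). Thus $F$ is a sheaf on $Y$.

The fibres of $\pi$ have dimension at most one, and $\mathbf R\pi_*\cO=\cO$. Pulling back a local presentation of $F$ shows that $\mathrm R^1\pi_*\pi^*F=0$ and that $F\to\pi_*\pi^*F$ is onto. This map is injective since $F$ is pure. So $\chi(\pi^*F)=1$, and every subsheaf $G\subset\pi^*F$ satisfies
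\[
\chi(G)\leq\chi(\pi_*G)\leq1,
\]
with $\chi(G)=1$ only if $\pi_*G=F$. A subsheaf with $\chi=1$ whose cycle has minimal height is therefore stable, and its cycle pushes forward to $\beta$. By Lemma~\ref{lem:roots} that cycle is a root.

($\Leftarrow$) Let $\beta=\pi_*Z\neq0$, and apply Corollary~\ref{cor:rootcurve} to $\widetilde Y$. The deformation blows down to a flat deformation of $Y$ \cite[11.4]{KM}. The curves $R_s$ are not contracted, since $\beta\neq0$. Their images sweep out a reduced surface $\cZ$, which is flat over the disc.

The central fibre of $\cZ$ is a subscheme of $Y\subset X$ of class $\beta/a$. The general fibre is a birational image of $R_s$, so it is integral and rational, and singular if $a>1$. Proposition~\ref{prop:abstract}(1) or (3) gives $n_\beta>0$.
\end{proof}

\section{Irreducible curves via thickenings}

\noindent Until Subsection~\ref{sec:dichotomy}, $C\cong\PP^1$ is smooth, has degree one, and has ideal $I$. We thicken $C$ one step at a time. If the process stops, then $C$ contracts. Otherwise, by multiplicity six it produces one of six configurations, each of which forces rational curves in all degrees.

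\subsection{Thickenings}
A \emph{thickening} $Z_m$ is a subscheme supported on $C$, of multiplicity $m$ and without embedded points, which lies on a smooth surface near a general point of $C$. These are the quasi-primitive structures of \cite{BF}. Generically the ideal is $(x,y^m)$, so there is a unique chain of thickenings $C=Z_1\subset\dots\subset Z_m$. Write $I_j$ for their ideals. Each $L_j=I_j/I_{j+1}$ is a line bundle on $C$, and the products
\begin{equation}\label{eq:mult}
L_i\otimes L_j\to L_{i+j}\qquad(i+j<m)
\end{equation}
are non-zero. Call $Z_m$ \emph{rational} if $L_j\cong\cO(-1)$ for all $1\leq j<m$.

Let $E_m$ be $I_m/II_m$ modulo torsion, a bundle of rank two. For $m\geq2$ its image in $I/I^2$ is a line bundle $M_m$, giving
\[
0\to P_m\to E_m\to M_m\to0.
\]
Generically $M_m$ is spanned by $x$ and $P_m$ by $y^m$, and multiplication gives a non-zero map $L_1^{\otimes m}\to P_m$. Thickenings $Z_{m+1}\supset Z_m$ correspond to line bundle quotients $E_m\to L_m$ which are non-zero on $P_m$. The kernel of the quotient is isomorphic to $M_{m+1}\subseteq M_m$.

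The next lemma is in the spirit of \cite{Ji}.

\begin{lemma}\label{lem:contract}
Suppose that $C$ is isolated, that $Z_m$ is rational, and that $\Hom(E_m,\cO(-1))=0$. Then $C$ is contractible.
\end{lemma}

\begin{proof}
Put $J=I_m$. By hypothesis $J/IJ$ is globally generated. The sheaves $J^n/J^{n+1}$ and $IJ/J^2$ have filtrations whose factors are quotients of tensor powers of $J/IJ$, twisted by $\cO$ or $\cO(-1)$. So they have no $\mathrm H^1$. Hence $\mathrm H^1(\cO/J^n)=0$ for all $n$, and the sections of $J/IJ$ lift to functions on the formal completion $\widehat X$ which generate $J$.

These functions define a proper adic morphism from $\widehat X$ to a formal ball. By Grothendieck's existence theorem and Stein factorisation, $\widehat X$ is the completion of a regular scheme $\mathfrak X$ with a projective morphism $g\colon\mathfrak X\to\Spec R$. Here $(R,\mathfrak m)$ is complete local and normal, the closed fibre is supported on $C$, and $\mathbf Rg_*\cO=R$.

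Suppose that some other fibre has dimension one. Since $\mathrm R^1g_*\cO=0$, its geometric components are smooth rational curves. After specialising, we obtain a non-constant map $\PP^1_{\C((s))}\to\mathfrak X$ lying over a non-constant arc through $\mathfrak m$. By stable reduction this gives a formal arc of genus zero stable maps to $X$, centred at a map to $C$, on whose universal curve $J$ is not nilpotent. This contradicts isolatedness.

So $g$ is an isomorphism away from $\mathfrak m$, and hence is dominated by the blowup of an $\mathfrak m$-primary ideal $\mathfrak a$. The ideal $\mathfrak a\cO$ is cosupported on $C$, so it defines an ideal on $X$, and Grauert's criterion applies to it.
\end{proof}

\subsection{Two sources of curves}
\begin{lemma}\label{lem:rigid}
Suppose that $C$ is $d$-isolated with $d\geq2$, and that $Z_d$ is rational with $\deg M_d\geq0$. Then $n_d>0$.
\end{lemma}

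\begin{proof}
We first show that $Z_d$ is an isolated point of the Douady space. A nearby subscheme $Z'$ has $h^0(\cO_{Z'})=1$ and $h^1(\cO_{Z'})=0$. So its components are smooth rational curves, and hence it is supported on $C$. By semicontinuity of embedding dimension it is a thickening, with line bundles $L'_j$ say. These satisfy $\sum_j(\deg L'_j+1)=0$.

Suppose that $j$ is the first index with $\deg L'_j\neq-1$. Since $\mathrm H^1(\cO_{Z'_{j+1}})=0$, we have $\deg L'_j\geq0$. By \eqref{eq:mult} and induction, $\deg L'_i\geq\deg L'_{i-j}\geq-1$ for all $i>j$. Then the sum is positive, a contradiction. So $Z'$ is rational. For $j<d$ the kernel of $E_j\to L_j$ has non-negative degree, so $L_j$ is the only quotient of $E_j$ isomorphic to $\cO(-1)$. By induction $Z'=Z_d$.

Write $Z=Z_d$. Since $\mathrm H^1(\cO_Z)=0$, we have $\Ext^i(I_d,\cO_Z)\cong\Ext^{i+1}(\cO_Z,\cO_Z)$ for $i=0,1$, and $K_X|_Z$ is trivial. By Serre duality, the tangent and obstruction spaces of $Z$ have the same dimension. So for the deformation in Corollary~\ref{cor:positive}, the relative Douady space has dimension at least one at $Z$. Since $Z$ is isolated in its fibre, it deforms to some $Z_s\subset X_s$ for all small $s$.

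For general $s$, the subscheme $Z_s$ is connected with rational components, so it is supported on a single $(-1,-1)$-curve. Any non-reduced structure on such a curve has $\chi>1$, because the symmetric powers of the conormal bundle are ample. So $Z_s$ is a $(-1,-1)$-curve of degree $d$.
\end{proof}

\begin{lemma}\label{lem:polygon}
Suppose that $C$ is isolated, and that one of the following holds. Then $n_d>0$ for all $d$.
\begin{enumerate}
\item $\Hom(I/I^2,\cO(-2))\neq0$.
\item There is a thickening $Z_3$ for which $L_1,L_2$ have degrees $-1,-2$.
\item There is a thickening $Z_4$ for which $L_1,L_2,L_3$ have degrees $-1,-1,-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), pushing out $\cO_X/I^2$ gives a square-zero extension $Z$ of $C$ by $\cO(-2)$, generically embedded in $X$. In the other cases let $Z$ be the given thickening. Since $\mathrm H^1(T_C(-1))=\mathrm H^1(T_C(-2))=0$, there is a retraction $Z\to C$. The filtration of $\cO_Z$ then splits over $\cO_C$, because the relevant $\Ext^1$ groups vanish. By Proposition~\ref{prop:abstract}(2), it suffices to deform $Z$ to a $2$-, $3$- or $4$-gon respectively.

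(1) Here $Z=\{y^2=0\}$ in the total space of $\cO(2)$. Deform it to $y(y-sq)=0$, where $q$ is a general quadratic form.

(2) Here $L_2=L_1^{\otimes2}$, so $Z=\{y^3=0\}$ in the total space of $\cO(1)$. Deform it to $\prod_{j=1}^3(y-sl_j)=0$, where the $l_j$ are general linear forms.

(3) Let $y,x\in\mathrm H^0(\cO_Z(1))$ span the summands $L_1(1)$ and $L_2(1)$. Then $xy$ spans $L_3(2)$, and $x^2=0$, and $y^2=lx+cxy$ for a linear form $l\neq0$ and a constant $c$. Replacing $y$ by $y-cx/2$ gives $Z=\{x^2=y^2-lx=0\}\subset\PP^3$. Complete $l$ to a basis $l,l'$ of linear forms on $C$, and consider the family
\[
x^2-s^2y^2=0,\qquad y^2-lx-sl'x+s^3ll'=0.
\]
For $s\neq0$ its ideal is generated by $(x-sy)(x+sy)$ and $(x-s^2l)(x-s^3l')$. The four factors are linearly independent, so the fibre is a $4$-gon.
\end{proof}

\subsection{Local equations}
In this subsection and the next, assume that $I/I^2\cong\cO(-1)\oplus\cO(3)$, and consider only thickenings with $L_1=\cO(-1)$. Thus $M_2=\cO(3)$.

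An \emph{equation} for $Z_m$ at $q\in C$ is a germ $t\in I_m$ which generates $M_m$ at $q$. There are co-ordinates with $I=(x,y)$ in which, up to a unit, $t\equiv z^rx\bmod I^2$. For any germ of this form, solving $t=0$ gives $x=\xi\in y^2\C((z))[[y]]$. For a germ $g$ write $\bar g=g(\xi,y,z)$, and put
\[
\delta_j(t)=\max\{\delta\mid \bar g\equiv z^{-\delta}y^j\bmod y^{j+1}\text{ for some }g\}.
\]
If $t\in I_m$, then $I_j=\{g\mid y^j\text{ divides }\bar g\}$ for $j\leq m$. Taking the coefficient of $y^j$ identifies $L_j$ with $z^{-\delta_j}\cO_{C,q}$. If $t$ is an equation, then taking the coefficient of $y^m$ likewise identifies $P_m\cong E_m/\langle t\rangle$ with $z^{-\delta_m}\cO_{C,q}$. Comparing with the powers of $L_1$ and with $M_2$, a choice of equations $t_q$ gives
\begin{equation}\label{eq:degrees}
\begin{gathered}
\deg L_j=-j+\sum_q\delta_j(t_q),\qquad \deg P_m=-m+\sum_q\delta_m(t_q),\\
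\deg M_m=3-\sum_qr_q.
\end{gathered}
\end{equation}
Let $p\in I_m\cap I^2$ generate $P_m$ at $q$, so that $p,t$ is a basis of $E_m$. Reading off the kernel of $E_m\to L_m$, a thickening $Z_{m+1}$ has equation
\begin{equation}\label{eq:rule}
\begin{cases}
t+cp&\text{if }P_m\to L_m\text{ does not vanish at }q,\\
zt+cp,\ c\text{ a unit}&\text{if }P_m\to L_m\text{ has a simple zero at }q.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:types}
The following three types of equation have the stated invariants.
\[
\begin{array}{llll}
\text{type}&t&\delta&p\\ \hline
\text{smooth}&x&\delta_j=0&y^m\\
\sfT_k\ (2\leq k<m)&zx-y^k&\delta_j=\lfloor j/k\rfloor&x^{\lfloor m/k\rfloor}y^{m-k\lfloor m/k\rfloor}\\
\sfT_{2,3}\ (m=4)&z(zx-y^2)+xy&\delta_4=2,\ \delta_5\geq4&y(zx-y^2)
\end{array}
\]
If $P_m\to L_m$ does not vanish at $q$, then $Z_{m+1}$ has the same equation in suitable co-ordinates. A simple zero turns the smooth type into $\sfT_m$, and when $m=3$ it turns $\sfT_2$ into $\sfT_{2,3}$.
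\end{lemma}

\begin{proof}
The smooth type is clear. For $\sfT_k$, every germ is congruent modulo $t$ to a series $\sum h_{ij}(z)x^iy^j$ with $j<k$, and $\overline{x^iy^j}=z^{-i}y^{ki+j}$. This gives $\delta_j$ and $p$. Since $p\in xI$, the term $cp$ in \eqref{eq:rule} can be absorbed into $z$.

For $\sfT_{2,3}$ we compute
\[
\xi=\frac{zy^2}{z^2+y},\qquad \bar p=\frac{-y^4}{z^2+y},\qquad \overline{x^2+p}=\frac{-y^5}{(z^2+y)^2},
\]
so $\delta_4\geq2$ and $\delta_5\geq4$. Give $z,y,x$ weights $1,2,3$. If $\delta_4\geq3$, then $\bar g$ has order four in $y$ for some homogeneous $g$ of weight at most five. But at $z=1$ such a $g$ is a combination of $1,y,x,y^2-x$, which have orders $0,1,2,3$. So $\delta_4=2$.

For any unit $c$, the substitution $z=c^{1/2}z'$, $x=c^{-1/2}x'$ takes $z(zx-y^2)+cxy$ to a unit times the form $\sfT_{2,3}$. This proves the last claim. It also handles $t+cp$ in type $\sfT_{2,3}$, which equals $z'(z'x-y^2)+(1-cz')xy$ for $z'=z+cy$.
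\end{proof}

\subsection{Simple elliptic equations}
The remaining three configurations come from the simple elliptic hypersurface singularities, of degree $k=1,2,3$. Give $z,y,x$ weights $1,a,b$, where
\[
(a,b)=(2,3),\ (1,2),\ (1,1)\qquad\text{for }k=1,2,3\text{ respectively},
\]
and put $N=1+a+b$. The \emph{weight} of a germ is the least weight of its monomials.

\begin{prop}\label{prop:elliptic}
Suppose that $C$ is isolated, and has a thickening $Z_m$ with $m\geq k(N-1)$ such that, in suitable co-ordinates, the following hold.
\begin{enumerate}
\item At one point $q$, the ideal $I_m$ contains a germ $t\equiv z^{a+1}x\bmod I^2$ of weight $N$.
\item If $k>1$, then at a second point $I_m$ contains $zx-y^k$.
\item At all other points $Z_m$ lies on a smooth surface.
\end{enumerate}
Then $n_d>0$ for all $d$.
\end{prop}

\begin{proof}
Fix $d\geq m$. We show that $n_j>0$ for all $j\leq d$. For this we may replace $X$ by small deformations containing $C$, in which $C$ stays $d$-isolated.

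\emph{Step 1: good germs.} Let $t_0$ be the part of $t$ of weight $N$, and put $A=\C[x,y,z]/(t_0)$. The Hilbert series gives $\dim A_w=kw$ for $w\geq1$. Substitute $y=z^a\eta$. By the implicit function theorem $\xi\in z^b\C[[z,\eta]]$. So a germ $g$ of weight at least $w$ has $\bar g\in z^w\C[[z,\eta]]$. Taking the coefficient of $z^w$ defines a linear map
\[
\rho_w\colon A_w\to\C[\eta]/(\eta^{kw})
\]
which depends only on $t_0$. Call $t$ \emph{good} if $\rho_w$ is bijective for $1\leq w\leq d+1$. This is a Zariski open condition on $t_0$.

Good germs exist. Take an elliptic curve $E$, a point $e\in E$, and a line bundle $\mathcal L$ of degree $k$ such that $\mathcal L(-ke)$ is not torsion. By Riemann--Roch, the non-zero sections of $\mathcal L^w$ vanish at $e$ to orders exactly $0,1,\dots,kw-1$. Classically, the section ring has generators $z,y,x$ of weights $1,a,b$, and one relation $t^\circ$ of weight $N$. Choose the generators to vanish at $e$ to orders $0$, $1$ and at least $2$. Since $E$ is smooth at $e$, after scaling $t^\circ\equiv z^{a+1}x\bmod I^2$. This germ is good.

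\emph{Step 2: we may assume that $t$ is good.} The germ $t_s=(1-s)t+st^\circ$ is good for all but finitely many $s$. Along a small annulus in $C$ around $q$, both $(t,y,z)$ and $(t_s,y,z)$ are co-ordinate systems. Reglue $X$ by identifying them. The gluing map is the identity modulo $I^2$, so $C$ and $L_1$ are preserved. Outside the annulus keep $Z_m$, and inside take the thickening of multiplicity $m$ on $\{t_s=0\}$. The result satisfies (1)--(3), with $t_s$ in place of $t$.

\emph{Step 3: the local invariants.} Let $t$ be good, let $1\leq j\leq d$, and put $w_j=\lfloor j/k\rfloor+1$. Suppose that $y^j$ divides $\bar g$, and that $g$ has weight $w<w_j$. Then $w\geq1$ and $kw\leq j$, so the leading part of $g$ is in the kernel of $\rho_w$, and thus is a multiple of $t_0$. Repeating this, $g$ is congruent modulo $t$ to a germ of weight at least $w_j$.

Conversely $kw_j\geq j+1$. So by surjectivity of $\rho_{w_j}$ and Nakayama's lemma, some $\C\{z\}$-linear combination $g$ of monomials of weight $w_j$ has $\bar g\equiv z^{w_j}\eta^j\bmod\eta^{j+1}$. Together these give
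\[
\delta_j(t)=aj-\lfloor j/k\rfloor-1.
\]
Further, $w_m\geq N$. So every element of $I_m$ is congruent modulo $t$ to one of weight at least $N$, whose image in $I/I^2$ is then a multiple of $z^{a+1}x$. Hence $t$ is an equation for $Z_m$, and $P_m$ has a generator $p\in I^2$ of weight at least $N$.

\emph{Step 4: iteration.} If $k>1$, the germ in (2) is an equation since $m>k$, and it contributes $\lfloor j/k\rfloor$. For each $k$ we get $\sum_q\delta_j=j-1$ and $\sum_qr_q=3$. By \eqref{eq:degrees}, $Z_m$ is rational, $P_m\cong\cO(-1)$ and $M_m\cong\cO$.

So $E_m\cong P_m\oplus M_m$, and projection to $P_m$ defines $Z_{m+1}$. By \eqref{eq:rule}, Step 3 and Lemma~\ref{lem:types}, it again satisfies (1)--(3). Repeat Steps 2--4 until $m=d$. We obtain a rational $Z_d$ with $\deg M_d=0$, and Lemma~\ref{lem:rigid} applies to each $Z_j$ with $2\leq j\leq d$. The case $j=1$ is (G2).
\end{proof}

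\subsection{The dichotomy}\label{sec:dichotomy}
\begin{thm}\label{thm:irreducible}
Let $C$ be isolated and irreducible. If $C$ is contractible, then $n_d\neq0$ exactly for $d\leq\ell$, where $\ell\leq6$ is the length. Otherwise $n_d>0$ for all $d\geq1$.
\end{thm}

\begin{proof}
The first statement is \cite{BKL}. So suppose that $C$ is not contractible. If $C$ is singular, apply Proposition~\ref{prop:abstract}(3) to the constant family. Thus assume that $C$ is smooth. The bundle $I/I^2$ has degree two, and by Lemma~\ref{lem:contract} it has a negative summand. By Lemma~\ref{lem:polygon}(1) we may assume that it is $\cO(-1)\oplus\cO(3)$. This gives a rational $Z_2$, of smooth type everywhere.

Suppose that $Z_m$ is rational with $\deg M_m\geq0$. By Lemma~\ref{lem:contract} there is a non-zero map $E_m\to\cO(-1)$. It cannot factor through $M_m$, so its image $L_m$ defines a thickening $Z_{m+1}$, and
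\begin{equation}\label{eq:continue}
\deg P_m\leq\deg L_m\leq-1.
\end{equation}
We follow this process using \eqref{eq:degrees}, \eqref{eq:rule} and Lemma~\ref{lem:types}.

First $\deg P_2=-2$. By Lemma~\ref{lem:polygon}(2) we may assume that $\deg L_2=-1$, so that $P_2\to L_2$ has one zero $q_2$. Then $Z_3$ has type $\sfT_2$ at $q_2$, and $\deg P_3=-2$. By Lemma~\ref{lem:polygon}(3) we may likewise assume that $P_3\to L_3$ has one zero $q_3$. Now $Z_4$ is rational, with $\deg M_4=1$.

\emph{Case 1: $q_2=q_3$.} At this point $Z_4$ has type $\sfT_{2,3}$, so $\deg P_4=-2$. If $P_4\to L_4$ has no zero away from $q_2$, then at $q_2$ the ideal $I_5$ contains
\[
z\big(z(zx-y^2)+xy\big)+cy(zx-y^2)
\]
for some function $c$, and Proposition~\ref{prop:elliptic} applies with $k=1$. Otherwise $Z_5$ is rational with $\deg M_5=0$, and has one point of type $\sfT_{2,3}$ and one of type $\sfT_4$. Then $\deg P_5\geq-5+4+1=0$, contradicting \eqref{eq:continue}.

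\emph{Case 2: $q_2\neq q_3$.} At these points $Z_4$ has types $\sfT_2$ and $\sfT_3$, so $\deg P_4=-4+2+1=-1$. Hence $P_4\cong L_4$, and $Z_5$ is rational with the same types. Then $\deg P_5=-5+2+1=-2$, so $P_5\to L_5$ has at most one zero. There are three possibilities.
\begin{itemize}
\item There is no zero away from $q_2$. Then $I_6$ contains $z(zx-y^2)+cx^2y$ at $q_2$, and has type $\sfT_3$ at $q_3$. Proposition~\ref{prop:elliptic} applies with $k=3$.
\item The zero is $q_3$. Then $I_6$ contains $z(zx-y^3)+cxy^2$ at $q_3$, and has type $\sfT_2$ at $q_2$. Proposition~\ref{prop:elliptic} applies with $k=2$.
\item The zero is a third point. Then $Z_6$ is rational with $\deg M_6=0$, and has types $\sfT_2,\sfT_3,\sfT_5$. So $\deg P_6=-6+3+2+1=0$, contradicting \eqref{eq:continue}.\qedhere
\end{itemize}
\end{proof}

\section{Applications}

\noindent We return to an isolated curve $C$ with any number of components, and set $n_\beta=0$ when $\beta$ is not effective.

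\subsection{Tracking GV invariants under flop}
Suppose that one component $C_i$ is contractible. Its flop $X^+$ exists and is smooth \cite{Ko}. Let $C^+\subset X^+$ be the union of the flopped curve $C_i^+$ and the strict transforms of the other components. Removing a curve from a $3$-fold does not change $\mathrm H^2$, so $\mathrm H^2(X,\Z)\cong\mathrm H^2(X^+,\Z)$. Write $\mathsf M_i\colon\Ach(C^+)\to\Ach(C)$ for the dual isomorphism. The transformation rule of \cite{NW} does not require the whole of $C$ to contract.

\begin{prop}\label{prop:flop}
The curve $C^+$ is isolated, and
\[
n_\beta(C^+)=\begin{cases}n_{-\mathsf M_i\beta}(C)&\text{if }\beta\in\Z C_i^+,\\ n_{\mathsf M_i\beta}(C)&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $H$ be a divisor which is positive on every component of $C$, with strict transform $H^+$. By the negativity lemma, $H\cdot R\leq H^+\cdot R^+$ for any irreducible curve $R^+\neq C_i^+$ with strict transform $R$. So rational curves of bounded degree accumulating on $C^+$ would give rational curves of bounded degree accumulating on $C$. Hence $C^+$ is isolated.

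The contraction and its flop extend over the deformation in Corollary~\ref{cor:positive}, compatibly with base change \cite[11.10]{KM}. For general $s$, the map $X_s\dashrightarrow X_s^+$ is the Atiyah flop of the rational curves with class in $\Z C_i$, and these are disjoint from all other rational curves. So the rational curves on $X_s^+$ are again disjoint $(-1,-1)$-curves, in bijection with those on $X_s$. The bijection matches classes via $\mathsf M_i$, except that it negates the flopped classes. Now apply (G1) and (G4).
\end{proof}

\subsection{A numerical criterion for contractibility}
\begin{thm}\label{thm:finite}
An isolated curve $C$ is contractible if and only if $n_\beta=0$ for all but finitely many $\beta$.
\end{thm}

\begin{proof}
If $C$ is contractible, then it has an elephant with $\Delta$ of type ADE \cite[(1.14)]{Reid}, and Theorem~\ref{thm:KM} applies.

Conversely, suppose that only finitely many invariants are non-zero. Each $C_i$ is isolated, so by Theorem~\ref{thm:irreducible} it is contractible, and can be flopped. By Proposition~\ref{prop:flop} the hypothesis survives the flop, so the same is true after any sequence of flops.

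Let $H$ be a union of discs, one transverse to each $C_i$. As long as some component has positive degree on the strict transform of $H$, flop it. By Proposition~\ref{prop:flop} and (G2), each flop strictly decreases the non-negative integer $\sum_{H\cdot\beta>0}n_\beta$. So the process stops, at $(X',C',H')$ say. Each component of $C'$ has non-zero invariant, so up to sign it corresponds to a non-zero effective class on $X$. Hence its degree on $H'$ is non-zero, and therefore negative.

Let $W$ be the normalised graph of $X\dashrightarrow X'$, with projections $p$ and $p'$. Both are isomorphisms away from $F=p^{-1}(C)=(p')^{-1}(C')$. The Cartier divisor
\[
E=(p')^*H'-p^*H
\]
is supported in $F$. Since $F$ is finite over $C\times C'$, with $H$ ample on $C$ and $-H'$ ample on $C'$, the divisor $-E$ is ample on $F$. By the negativity lemma $E$ is effective. Every point of $F$ lies on a curve in $F$, and this curve has negative degree on $E$. So the support of $E$ is all of $F$. By Grauert's criterion, $C$ is contractible.
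\end{proof}

\end{document}
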